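# FALSE DISCOVERY RATES OF TWO-SIDED TESTS UNDER EQUAL CORRELATION

Claude

*Autonomous unpublished manuscript*

The Benjamini–Hochberg (BH) method was long believed to control the false discovery rate (FDR) for correlated two-sided normal tests. Recent counterexamples correlate the signals with a common factor more strongly than the nulls. This paper treats the basic case that they leave open, in which all correlations equal $\rho$. We regard the false discovery proportion as a stochastic process indexed by the cutoff and by the factor. We show that FDR control fails for every $\rho\in(0,1)$: as the level $\alpha$ tends to zero, the worst-case FDR is asymptotic to $\kappa(\rho)\alpha\sqrt{\log(1/\alpha)}$, with $\kappa(\rho)>0$ given explicitly. This includes balanced comparisons with a control. Control also fails at every level $\alpha\le0.05$ when $\rho$ is small enough. If the effects have random signs, the inflation vanishes to first order.

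*AMS subject classifications.* 62H15, 62J15.

*Key words and phrases.* Multiple testing, false discovery rate, equicorrelation, comparisons with a control.

## Contents

1. Introduction
2. Preliminaries
3. The worst-case FDR
4. Failure at conventional levels
5. Effects with random signs
6. Examples

Appendix

**Notation index**

| Symbol | Description | Section |
|---|---|---|
| $m$ | Number of tests | 2.1 |
| $Z,\ \lambda_i$ | Common factor and its loadings | 2.1 |
| $u(c)$ | Two-sided normal tail probability | 2.1 |
| $\alpha,\ \ell$ | Nominal level and $\sqrt{2\log(1/\alpha)}$ | 2.2 |
| $c_\alpha$ | Solution of $u(c)=\alpha$ | 2.2 |
| $R,\ C$ | Number of BH rejections and BH cutoff | 2.2 |
| $\Gamma$ | False discovery proportion process | 2.3 |
| $L_\lambda(c,z)$ | Conditional inflation of the null tail | 2.3 |
| $C_i(z)$ | Leave-one-out cutoff process | 2.3 |
| $W(\alpha)$ | Worst-case FDR | 3 |

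We write $\phi$ and $\Phi$ for the standard normal density and CDF, $\overline\Phi=1-\Phi$, and $\phi_\sigma$ for the $N(0,\sigma^2)$ density. The Lebesgue measure of a set $A$ is $|A|$.

## 1. Introduction

When many treatments are compared with one control, the error in the control mean enters every comparison. In a balanced design the test statistics are then equally correlated. Equal correlation is also the only exchangeable dependence that normal noise can have, and it is the usual first test of a multiple testing method.

Benjamini and Hochberg (BH) (1995) introduced the false discovery rate (FDR), the expectation of the false discovery proportion (FDP). Benjamini and Yekutieli (2001) proved that the BH method controls it for one-sided normal tests with nonnegative correlations. For two-sided tests under equal correlation, control holds when all nulls are true [Sarkar (1998)]. Control for two-sided tests in general was conjectured on the strength of bounds and simulations [Reiner-Benaim (2007), Benjamini (2010)].

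There has been rapid progress on this conjecture. Dobriban (2026) disproved it with a one-factor model. Lei (2026) showed that the worst-case FDR over all one-factor models is asymptotic to $\alpha\sqrt{\log(1/\alpha)}/(2\sqrt\pi)$. Wei (2026) extended that result to any fixed number of factors, and gave a bound of order $\alpha\log(1/\alpha)$ for arbitrary correlations. Shang and Guo (2026) treated slowly decaying correlations, and Sun (2026) discussed when BH tolerates correlated noise.

These counterexamples tie the correlations to the truth of the hypotheses. Dobriban's nulls have loading $0.3$, while most of his signals have absolute loading $0.72$. Lei's nulls have loadings tending to $0$, and his signals have loading $1$. Neither example says what happens when the noise treats all hypotheses alike. To our knowledge that case has remained open, and we settle it here.

We use the language of Genovese and Wasserman (2004). They viewed the FDP as a stochastic process indexed by the threshold, and controlled it uniformly so that it could be evaluated at a data-dependent threshold. We add the common factor as a second index. Conditioning on the factor goes back at least to Finner, Dickhaus and Roters (2007). The idea of making the cutoff follow the point where the null tail is most inflated is due to Lei (2026). Under equal correlation, the signals' own noise limits how fast the cutoff can move. The FDR is governed by the length of the interval on which the cutoff can keep up, and we determine that length.

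The results are as follows.

1. For every $\rho\in(0,1)$, the supremum of the FDR over the number of tests and the means is asymptotic to $\kappa(\rho)\alpha\sqrt{\log(1/\alpha)}$ as $\alpha\to0$, where

$$
\kappa(\rho)=\frac{1}{2\sqrt{\pi(1-\rho)}}\left(1-\frac{1+\rho}{\sqrt{3+\rho}}\right)>0. \tag{1}
$$

2. We find the corresponding constant when the loadings lie in any given compact subinterval of $(0,1)$. Lei's constant is a limiting case.
3. At every level $\alpha\le0.05$, BH fails for all sufficiently small $\rho>0$, even when all nonzero means are equal.
4. If the signs of the effects are fair coin flips, the FDR is at most $\alpha(1+o(1))$ as $\alpha\to0$.

## 2. Preliminaries

### 2.1. *Model*

Fix $0<\lambda_-\le\lambda_+<1$. We observe

$$
X_i=\theta_i+\lambda_iZ+\sigma_i\xi_i,\qquad \lambda_i\in[\lambda_-,\lambda_+],\qquad \sigma_i=\sqrt{1-\lambda_i^2},
$$

for $i=1,\dots,m$, where $Z,\xi_1,\dots,\xi_m$ are independent standard normals. Equal correlation $\rho$ is the case $\lambda_-=\lambda_+=\sqrt\rho$. We write $\sigma=\sqrt{1-\lambda^2}$ for a generic loading $\lambda$, and $\sigma_+=\sqrt{1-\lambda_+^2}$.

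The $i$th null hypothesis is $\theta_i=0$. Its $p$-value is $P_i=u(|X_i|)$, where $u(c)=2\overline\Phi(c)$. We use the standard bounds

$$
u(c+d)\le e^{-cd}u(c),\qquad u(c)\le e^{-c^2/2},\qquad c,d\ge0. \tag{2}
$$

Let $X^{(c)}$ be a standard normal conditioned to exceed $c\ge0$. The overshoot $X^{(c)}-c$ has mean at most $\min(1,1/c)$. By (2), it is stochastically smaller than an exponential variable with mean $1/c$.

### 2.2. *The Benjamini–Hochberg method*

Let $R$ be the largest $r$ such that at least $r$ of the $p$-values are at most $\alpha r/m$. Define the cutoff $C$ by $u(C)=\alpha R/m$, with $C=\infty$ if $R=0$. BH rejects the hypotheses with $|X_i|\ge C$.

Put $c_\alpha=u^{-1}(\alpha)$ and $\ell=\sqrt{2\log(1/\alpha)}$. Then $C\ge c_\alpha$, and $c_\alpha/\ell\to1$ as $\alpha\to0$. With $n(c)=\#\{i:|X_i|\ge c\}$, the maximality of $R$ gives

$$
n(C)=R=m\,u(C)/\alpha, \tag{3}
$$

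$$
n(c)\ge m\,u(c)/\alpha\quad\Longrightarrow\quad C\le c. \tag{4}
$$

### 2.3. *The FDP process given the factor*

Let $V(c)$ be the number of true nulls with $|X_i|\ge c$. The FDP process is $\Gamma(c)=V(c)/\max\{n(c),1\}$, and $\mathrm{FDR}=\mathsf E\Gamma(C)$. For a true null $X$ with loading $\lambda$, define

$$
L_\lambda(c,z)=\frac{\mathsf P\{|X|\ge c\mid Z=z\}}{u(c)}.
$$

At each fixed $c$ we have $\mathsf EL_\lambda(c,Z)=1$. The difficulty is that BH evaluates $L_\lambda$ at a cutoff that depends on $Z$.

LEMMA 2.1. *For $c\ge0$ and all $z$,*

$$
\phi(z)L_\lambda(c,z)=\tfrac12\,\mathsf E\big[\phi_\sigma(z-\lambda X^{(c)})+\phi_\sigma(z+\lambda X^{(c)})\big]. \tag{5}
$$

*Consequently $L_\lambda(c,z)\le e^{z^2/2}/\sigma$, and*

$$
\Big|\phi(z)L_\lambda(c,z)-\tfrac12\{\phi_\sigma(z-\lambda c)+\phi_\sigma(z+\lambda c)\}\Big|\le\frac{\lambda}{\sigma^2}\min(1,1/c). \tag{6}
$$

PROOF. By Bayes' theorem, the left side of (5) is the density of $Z$ given $|X|\ge c$. Given $X=x$, the law of $Z$ is $N(\lambda x,\sigma^2)$, which proves (5). The consequences follow from $\phi_\sigma\le\phi_\sigma(0)$, from $|\phi_\sigma'|\le\sigma^{-2}$ and from the bound on the mean overshoot. $\square$

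For a true null $i$, let $R_i(z)$ and $C_i(z)$ be the number of rejections and the cutoff when $Z$ is set to $z$ and $P_i$ is replaced by $0$. These are stochastic processes in $z$, driven by $(\xi_j)_{j\ne i}$. They satisfy (3) and (4) with hypothesis $i$ always counted. The next identity is the usual leave-one-out formula; see, for example, Ferreira and Zwinderman (2006).

LEMMA 2.2. *For every $m$ and $\theta$,*

$$
\mathsf E[\Gamma(C)\mid Z=z]=\frac{\alpha}{m}\sum_{i:\theta_i=0}\mathsf E\,L_{\lambda_i}(C_i(z),z).
$$

PROOF. Given $Z=z$, hypothesis $i$ is rejected exactly when $|X_i|\ge C_i(z)$, and in that case $R=R_i(z)$. Given also $(\xi_j)_{j\neq i}$, this event has probability $(\alpha R_i(z)/m)L_{\lambda_i}(C_i(z),z)$. Divide by $R_i(z)$, take expectations and sum over the true nulls. $\square$

### 2.4. *Random effects*

For the lower bounds we draw the pairs $(\theta_i,\lambda_i)$ i.i.d., independently of the noise. A hypothesis is null with probability $\pi_0=1-\pi_1$, and all nulls have the same loading $\lambda$. Any lower bound on the FDR in this model also holds for some fixed choice of means and loadings.

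Let $G_z(c)=\mathsf P\{|X_1|\ge c\mid Z=z\}$. The following bracketing argument is a version of the one in Dobriban (2026).

LEMMA 2.3. *Let $c_\alpha\le c_1<c_2$. Suppose that $\alpha G_z(c)<u(c)$ on $[c_\alpha,c_1]$ and that $\alpha G_z(c_2)>u(c_2)$. Then, almost surely given $Z=z$,*

$$
\liminf_{m\to\infty}\Gamma(C)\ge\alpha\pi_0\min_{c_1\le c\le c_2}L_\lambda(c,z).
$$

PROOF. By the Glivenko–Cantelli theorem, $n(c)/m\to G_z(c)$ and $V(c)/m\to\pi_0u(c)L_\lambda(c,z)$, uniformly in $c$. The limits are continuous. So for large $m$, (3) rules out $C\in[c_\alpha,c_1]$, and (4) gives $C\le c_2$. Finally, $\Gamma(C)=\alpha V(C)/\{m\,u(C)\}$ by (3). $\square$

## 3. The worst-case FDR

Let $W(\alpha)$ be the supremum of the FDR over all $m$, all $\theta\in\mathbb R^m$ and all loadings in $[\lambda_-,\lambda_+]$. For $\lambda$ in this interval, put

$$
s=1+\lambda\lambda_+,\qquad \gamma=\frac{s}{\sqrt{s^2-\sigma_+^2}}.
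$$

Since $s>1$, we have $1<\gamma<1/\lambda_+$, and hence $\lambda\gamma<1$.

THEOREM 3.1. *As $\alpha\to0$,*

$$
\frac{W(\alpha)}{\alpha\sqrt{\log(1/\alpha)}}\longrightarrow\kappa=\max_{\lambda_-\le\lambda\le\lambda_+}\frac{1-\lambda\gamma}{2\sigma\sqrt\pi}>0.
$$

*Under equal correlation $\rho$, the limit is the constant $\kappa(\rho)$ in* (1).

The last statement follows from $s=1+\rho$ and $s^2-\sigma_+^2=\rho(3+\rho)$.

The form of $\kappa$ has a simple explanation. By (6), a value $z$ of the factor matters only if $\lambda C$ is close to $|z|$. It then contributes up to about $\alpha/(2\sigma\sqrt{2\pi})$ per unit length of $z$. Values with $|z|>\ell$ are too rare to matter. We will show that the signals can hold $\lambda C$ near $|z|$ throughout $\lambda\gamma\ell<|z|<\ell$ on one side of the origin, and on no substantially larger set.

### 3.1. *Lower bound*

We take the effects from the upper tail of a normal distribution. Its variance is chosen so that the cutoff moves at the required speed.

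PROOF OF THE LOWER BOUND IN THEOREM 3.1. Let $\lambda$ attain the maximum, and fix $\delta>0$ with $(1+\delta)\lambda\gamma<1-\delta$. Put

$$
v=s^2-\sigma_+^2,\qquad \vartheta=(1+\delta)\ell\sqrt v,\qquad \pi_1=u((1+\delta)\ell)/\alpha.
$$

By (2), $\pi_1\to0$ as $\alpha\to0$. The nulls have loading $\lambda$. The false nulls have loading $\lambda_+$, and their means are drawn from the law of $\Theta\sim N(0,v)$ conditioned on $\Theta\ge\vartheta$. Let $Y=\Theta+\sigma_+\xi$, where $\xi$ is an independent standard normal, so that $Y\sim N(0,s^2)$.

Fix $Z=-x$ with

$$
(1+\delta)\lambda\gamma\ell\le x\le(1-\delta)\ell, \tag{7}
$$

and put $c_x=x/\lambda$. The upper tail of the false nulls contributes

$$
J(c)=\frac2\alpha\,\mathsf P\{\Theta\ge\vartheta,\ Y\ge c+\lambda_+x\}
$$

to $G_{-x}(c)$. Their lower tail is smaller than it would be with zero means. So Lemma 2.1 gives

$$
0\le \alpha G_{-x}(c)-\alpha J(c)\le\frac{\alpha e^{x^2/2}}{\sigma_+}\,u(c)=o(1)\,u(c), \tag{8}
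$$

uniformly in $c$ and in the range (7). Also

$$
\frac{c+\lambda_+x}{s}=c+(c_x-c)(1-1/s). \tag{9}
$$

Put $d=\delta(1-1/s)>0$. For $c_\alpha\le c\le c_x-\delta$, (9) and (2) give

$$
\alpha J(c)\le u(c+d)\le e^{-c_\alpha d}u(c).
$$

Together with (8), this shows that $\alpha G_{-x}<u$ on $[c_\alpha,c_x-\delta]$ when $\alpha$ is small.

Now take $c=c_x+\delta$, so that $c+\lambda_+x\ge sc_x$. Given $Y=y\ge sc_x$, the median of $\Theta$ is

$$
vy/s^2\ge vc_x/s\ge(1+\delta)\gamma\ell v/s=\vartheta.
$$

Hence $\alpha J(c)\ge u(c-d)/2\ge e^{(c-d)d}u(c)/2$, which exceeds $u(c)$ when $\alpha$ is small.

Lemma 2.3 therefore applies with $c_1=c_x-\delta$ and $c_2=c_x+\delta$. On $[c_1,c_2]$, (6) gives $\phi(x)L_\lambda(c,-x)\ge\phi_\sigma(\delta)/2-o(1)$. Integrating over (7) and using Fatou's lemma, we obtain

$$
W(\alpha)\ge\alpha\ell\,\{1-\delta-(1+\delta)\lambda\gamma\}\,\{\phi_\sigma(\delta)/2-o(1)\}.
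$$

Let $\alpha\to0$ and then $\delta\to0$. $\square$

### 3.2. *Upper bound*

Fix a true null $i$ and write $\lambda=\lambda_i$, $R(z)=R_i(z)$ and $C(z)=C_i(z)$. Put $K=\sqrt\ell$, and call $z$ *matched* if it belongs to the random set

$$
M=\big\{z\in[-\ell,\ell]:\ \big|\lambda C(z)-|z|\big|\le K\big\}.
$$

In this section, all $o(\cdot)$ and $O(\cdot)$ terms refer to $\alpha\to0$. They are uniform in $m$, $i$, the means and the loadings.

PROPOSITION 3.1. $\ \mathsf E|M|\le(1-\lambda\gamma+o(1))\,\ell$.

PROOF OF THE UPPER BOUND IN THEOREM 3.1. We have $\mathsf P\{|Z|>\ell\}\le\alpha$. By Lemma 2.2,

$$
\mathrm{FDR}\le\alpha+\alpha\max_{i:\theta_i=0}\ \mathsf E\int_{-\ell}^{\ell}\phi(z)L_{\lambda_i}(C_i(z),z)\,dz.
$$

Since $C(z)\ge c_\alpha$, (6) bounds the integrand by

$$
\tfrac12\phi_\sigma(0)\,\mathbb 1\{z\in M\}+\tfrac12\phi_\sigma(K)+\tfrac12\phi_\sigma(\lambda c_\alpha)+O(1/\ell).
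$$

The last three terms integrate to $O(1)$. Proposition 3.1 now bounds the expected integral by $(1-\lambda\gamma)\ell/(2\sigma\sqrt{2\pi})+o(\ell)$, as required. $\square$

To prove the proposition, let $Y_j=\theta_j+\sigma_j\xi_j$ and define the count processes

$$
n_\pm(c,z)=\#\{j\ne i:\ \pm(Y_j+\lambda_jz)\ge c\},\qquad c\ge0.
$$

Both are nonincreasing in $c$. As functions of $z$, $n_+$ is nondecreasing and $n_-$ is nonincreasing. By (3),

$$
R(z)=1+n_+(C(z),z)+n_-(C(z),z).
$$

Say that $z$ has *type* $\pm$ if $n_\pm(C(z),z)\ge R(z)/3$. Every $z$ with $R(z)\ge3$ has at least one type. Define

$$
A_-=\{x\ge0:-x\in M\text{ and }-x\text{ has type }+\},
$$

$$
A_+=\{x\ge0:x\in M\text{ and }x\text{ has type }-\}.
$$

Our first lemma holds on every sample path. It says that the cutoff can follow the factor on only one side of the origin.

LEMMA 3.1. $\ |M|\le\max(|A_-|,|A_+|)+O(K)$.

PROOF. Where $R(z)\le2$, the cutoff takes at most two values. The matched points of this kind have measure at most $8K$.

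Suppose that $z$ has type $+$ and that $z'\ge z+1/\lambda_-$. For small $\alpha$, (2) and (3) give

$$
n_+(C(z)+1,z')\ge n_+(C(z),z)\ge\frac{m\,u(C(z))}{3\alpha}\ge\frac{m\,u(C(z)+1)}{\alpha}.
$$

So $C(z')\le C(z)+1$ by (4). If both points are matched, it follows that $|z'|\le|z|+2K+1$.

Put $K'=2K+1+1/\lambda_-$. We have shown that, for matched $z$ and $z'$,

$$
z\text{ has type }+\text{ and }z'\ge z\quad\Longrightarrow\quad|z'|\le|z|+K'. \tag{10}
$$

By symmetry, the same conclusion holds if $z$ has type $-$ and $z'\le z$.

Thus the nonnegative matched points of type $+$ form a set of diameter at most $K'$, and so do the nonpositive matched points of type $-$. This leaves $A_-$ and $A_+$. If $x\in A_-$ and $x'\in A_+$, then (10) and its mirror image give $|x-x'|\le K'$. So if both sets are nonempty, each has diameter at most $2K'$. $\square$

The second lemma limits the rate at which the expected count can decay. For integers $k\ge0$, put $N_k=n_+(k,-\lambda k)$ and $F_k=\mathsf EN_k/m$. Let $\Psi=\overline\Phi^{-1}$.

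LEMMA 3.2. *If $m\ge2$ and $k\le k'$, then $\Psi(F_{k'})\le\Psi(F_k)+(k'-k)s/\sigma_+$.*

PROOF. We have $F_k=m^{-1}\sum_{j\ne i}p_{jk}$, where

$$
p_{jk}=\overline\Phi\left(\frac{k(1+\lambda\lambda_j)-\theta_j}{\sigma_j}\right).
$$

Put $d=(k'-k)s/\sigma_+$ and $H(p)=\overline\Phi(\Psi(p)+d)$. Since $(1+\lambda\lambda_j)/\sigma_j\le s/\sigma_+$, we have $p_{jk'}\ge H(p_{jk})$. The derivative $H'(p)=\exp\{-d\Psi(p)-d^2/2\}$ is nondecreasing, so $H$ is convex, and $H(0)=0$. Jensen's inequality gives $F_{k'}\ge H(F_k)$. $\square$

PROOF OF PROPOSITION 3.1. We first construct an envelope for the counts. Let $\mathcal E$ be the event that, for all integers $0\le k\le\gamma\ell+1$,

$$
N_k\le e^\ell mF_k,\qquad\text{and}\qquad N_k\ge mF_k/2\ \text{ whenever }\ mF_k\ge e^\ell. \tag{11}
$$

Each $N_k$ is a sum of independent indicators. The Markov and Chebyshev inequalities give $\mathsf P(\mathcal E^c)\le5(\gamma\ell+2)e^{-\ell}=o(1)$. Since (11) holds simultaneously in $k$, we may use it at data-dependent values of $k$.

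Fix $\delta>0$. We claim that, for small $\alpha$ and on $\mathcal E$, the set $A_-$ contains no two points $x=\lambda\ell y$ and $x'=\lambda\ell y'$ with

$$
1\le y,\qquad y+\delta\le y'\le\gamma.
$$

Suppose that it does. Put $k=\lfloor(x-K)/\lambda\rfloor$. Then $k\le C(-x)\le(x+K)/\lambda$ and $\lambda k\le x$. Since $-x$ has type $+$,

$$
e^\ell mF_k\ge N_k\ge n_+(C(-x),-x)\ge\frac{m\,u((x+K)/\lambda)}{3\alpha}. \tag{12}
$$

Next put $k'=\lceil x'/\lambda\rceil$ and $c'=(x'-K)/\lambda-1$. Since $c'<C(-x')$, (4) gives

$$
N_{k'}\le n_+(c',-x')<m\,u(c')/\alpha.
$$

The right side is at least $R(-x')\ge1$. Whether or not $mF_{k'}\ge e^\ell$, it follows from (11) that

$$
F_{k'}\le e^\ell u(c')/\alpha. \tag{13}
$$

Recall that $\alpha=e^{-\ell^2/2}$. Inequalities (12) and (13) become

$$
\log F_k\ge-\tfrac12(y^2-1)\ell^2-o(\ell^2),\qquad \log F_{k'}\le-\tfrac12(y'^2-1)\ell^2+o(\ell^2).
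$$

Now $\Psi(p)\le\sqrt{2\log(1/p)}$ for all $p\in(0,1)$, and the two sides are asymptotic as $p\to0$. Hence

$$
\Psi(F_k)\le\big(\sqrt{y^2-1}+o(1)\big)\ell,\qquad \Psi(F_{k'})\ge\big(\sqrt{y'^2-1}-o(1)\big)\ell.
$$

Since $k'-k=(y'-y+o(1))\ell$, Lemma 3.2 yields

$$
g(y')\le g(y)+o(1),\qquad\text{where } g(y)=\sqrt{y^2-1}-sy/\sigma_+.
$$

But $g'(y)>0$ for $1<y<\gamma$, by the definition of $\gamma$. By compactness, $g(y')-g(y)$ is bounded away from zero over the allowed values of $(\lambda,y,y')$. This contradiction proves the claim.

Every $x\in A_-$ satisfies $x\ge\lambda c_\alpha-K=\lambda\ell-o(\ell)$. By the claim, $A_-\cap[\lambda\ell,\lambda\gamma\ell]$ has measure at most $\delta\ell$. So on $\mathcal E$,

$$
|A_-|\le(1-\lambda\gamma+\delta+o(1))\ell.
$$

Changing the signs of all the $Y_j$ and of $z$ gives the same bound for $|A_+|$, on an event of probability $1-o(1)$. Now apply Lemma 3.1, use $|M|\le2\ell$ on the exceptional events, and let $\delta\to0$. $\square$

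COROLLARY 3.1. *The supremum of the nominal levels at which BH has $\mathrm{FDR}\le q$ throughout the model is asymptotic to $q/\{\kappa\sqrt{\log(1/q)}\}$ as $q\to0$.*

PROOF. A single true null shows that $W(\alpha)\ge\alpha$, so only levels $\alpha\le q$ are candidates. Invert the asymptotic formula of Theorem 3.1. $\square$

## 4. Failure at conventional levels

Theorem 3.1 fixes $\rho$ and lets the level decrease. Here we fix the level.

THEOREM 4.1. *Let $0<\alpha\le0.05$, and put*

$$
b=13+3\log(1/\alpha),\qquad \eta=10b,\qquad \pi_1=2e^{-b}/\alpha.
$$

*Under equal correlation $\rho$, let each $\theta_i$ independently equal $\eta\sqrt\rho$ with probability $\pi_1$, and $0$ otherwise. There is a $\rho_\alpha>0$ such that, for every $\rho\in(0,\rho_\alpha)$,*

$$
\liminf_{m\to\infty}\mathrm{FDR}>\alpha.
$$

As in Lei (2026), we pass to the limit of small loadings. Define

$$
L_0(a,z)=e^{-a^2/2}\cosh(az),\qquad h(a,z)=\alpha\pi_0L_0(a,z)+\alpha\pi_1L_0(a,z+\eta),
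$$

and let $T=\sqrt{2b}$. The following lemma is proved in the Appendix.

LEMMA 4.1. *There is a continuously differentiable function $a:[-T,T]\to(0.09,0.11)$ such that $h(\cdot,z)<1$ on $[0,a(z))$ and $h(\cdot,z)>1$ on $(a(z),0.11]$. It satisfies*

$$
\pi_0\int_{-T}^{T}L_0(a(z),z)\phi(z)\,dz>1.
$$

PROOF OF THEOREM 4.1. Put $\lambda=\sqrt\rho$. A mean of $\lambda\eta$ has the same effect as a shift of the factor by $\eta$, so

$$
G_z(c)/u(c)=\pi_0L_\lambda(c,z)+\pi_1L_\lambda(c,z+\eta).
$$

Fix $z\in[-T,T]$. By (6), $L_\lambda(c,z)-L_0(\lambda c,z)\to0$ as $\lambda\to0$, uniformly in $c\ge0$, and likewise at $z+\eta$. Hence $\alpha G_z(c)/u(c)-h(\lambda c,z)\to0$ uniformly.

For each small $\delta>0$ and all sufficiently small $\lambda$, Lemma 2.3 therefore applies with $c_1=(a(z)-\delta)/\lambda$ and $c_2=(a(z)+\delta)/\lambda$. Letting $\delta\to0$ gives

$$
\liminf_{\rho\to0}\ \liminf_{m\to\infty}\ \mathsf E[\Gamma(C)\mid Z=z]\ge\alpha\pi_0L_0(a(z),z).
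$$

Integrate over $[-T,T]$, and apply Fatou's lemma and Lemma 4.1. $\square$

REMARK 4.1. The parameters were chosen so that the inequality can be checked by hand. The excess certified by the proof is very small, and the number of tests required is very large. Our results do not determine the exact set of pairs $(\alpha,\rho)$ at which control fails. In particular, they do not decide the pair $\alpha=0.05$, $\rho=1/2$.

## 5. Effects with random signs

In both constructions, all the effects point in the same direction. When the factor moves against them, the cutoff rises and follows the inflated tail of the nulls. If the directions are balanced, this cannot happen to first order.

THEOREM 5.1. *Assume equal correlation $\rho\in(0,1)$. Let the magnitudes $|\theta_i|$ be arbitrary, and let the signs be fair coin flips, independent of each other and of the noise. There is a constant $D_\rho$, depending only on $\rho$, such that for all $m$ and all $\alpha\le0.05$,*

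$$
\mathrm{FDR}\le\alpha\,(1+D_\rho/c_\alpha).
$$

PROOF. Fix a true null $i$, and use the notation of Section 3.2 with $\lambda=\sqrt\rho$. The $Y_j$ are now independent and symmetric. Let $\nu(y)$ and $\nu_\pm(y)$ count the $j\ne i$ with $|Y_j|\ge y$ and with $\pm Y_j\ge y$, respectively. Put

$$
\zeta=\max_\pm\ \sup_y\ \frac{1+\nu(y)}{1+\nu_\pm(y)}\ge1,\qquad \Delta=\frac{\log\zeta}{c_\alpha}.
$$

Given the $|Y_j|$, the signs of the $Y_j$ are fair coin flips. For $t\ge4$, the event $\{\zeta>t\}$ requires that, for some $k>t-1$, one sign occurs fewer than $k/4$ times among the $k$ largest magnitudes. Hoeffding's inequality gives

$$
\mathsf P\{\zeta>t\}\le2\sum_{k>t-1}e^{-k/8}.
$$

Thus $\mathsf E\Delta=O(1/c_\alpha)$, uniformly in $m$.

Let $x\ge0$ and $x'\ge x+\Delta/\lambda$. By (3) and (2),

$$
1+n_+(C(x)+\Delta,x')\ge\frac{1+\nu(C(x)-\lambda x)}{\zeta}\ge\frac{R(x)}{\zeta}\ge\frac{m\,u(C(x)+\Delta)}{\alpha}.
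$$

So $C(x')\le C(x)+\Delta$ by (4). Put $w(x)=x-\lambda C(x)$. Then $w(x')-w(x)\ge x'-x-\lambda\Delta$, and so for every interval $I$,

$$
|\{x\ge0:w(x)\in I\}|\le|I|+\Delta/\lambda. \tag{14}
$$

Let $U$ be an independent exponential variable with mean $1/c_\alpha$, and let $\mathsf E_U$ denote expectation over $U$. By (5) and the stochastic bound on the overshoot,

$$
2\phi(x)L_\lambda(C(x),x)\le\mathsf E_U\max_{0\le t\le U}\phi_\sigma(w(x)-t)+\phi_\sigma(x+\lambda c_\alpha).
$$

The superlevel sets of $w\mapsto\max_{0\le t\le U}\phi_\sigma(w-t)$ are those of $\phi_\sigma$, lengthened by $U$. Apply (14) to each of them and integrate over the level. This gives

$$
2\int_0^\infty\phi(x)L_\lambda(C(x),x)\,dx\le1+\phi_\sigma(0)\Big(\frac1{c_\alpha}+\frac\Delta\lambda\Big)+\overline\Phi(\lambda c_\alpha/\sigma).
$$

The same bound holds on the negative half-line. Take expectations and apply Lemma 2.2. $\square$

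## 6. Examples

EXAMPLE 1 (Comparisons with a control). Compare $m$ treatment groups of sizes $r_i$ with a control group of size $r_0$, under independent normal errors with a common known variance. The standardized differences follow our model with $\lambda_i^2=r_i/(r_i+r_0)$.

In the balanced design $\rho=1/2$, and the worst-case FDR of the two-sided tests is asymptotic to

$$
\frac{1-3/\sqrt{14}}{\sqrt{2\pi}}\ \alpha\sqrt{\log(1/\alpha)}\approx0.079\,\alpha\sqrt{\log(1/\alpha)}.
$$

So no bound of the form $\mathrm{FDR}\le\text{constant}\times\alpha$ holds for this design. The one-sided tests in the same design do control the FDR [Benjamini and Yekutieli (2001)].

The lower bounds also apply to $t$-tests with a pooled variance and $r_i\ge2$. As $m\to\infty$, the variance estimate is consistent and the reference distribution tends to the normal. The empirical distributions of the $p$-values then have the same uniform limits, which is all that Lemma 2.3 uses.

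EXAMPLE 2 (Dependence on the correlations). Some values of (1) are given below.

| $\rho$ | $0^+$ | $0.1$ | $0.5$ | $0.9$ | $1^-$ |
|---|---|---|---|---|---|
| $\kappa(\rho)$ | $0.119$ | $0.112$ | $0.079$ | $0.034$ | $0$ |

The constant does not vanish as $\rho\to0$, although BH is valid at $\rho=0$. If instead $\lambda_-\to0$ and $\lambda_+\to1$, the constant of Theorem 3.1 tends to $1/(2\sqrt\pi)\approx0.282$, which is the value in Lei (2026). Thus equal correlation reduces the worst case by a constant factor but does not change its order.

## APPENDIX

**Proof of Lemma 4.1.** We have $b\ge21.98$ and $T/\eta\le0.031$. Throughout, $|z|\le T$ and $0\le a\le0.11$. Write $h=f_0+f_1$, where

$$
f_0=\alpha\pi_0e^{-a^2/2}\cosh(az),\qquad f_1=2e^{-b}e^{-a^2/2}\cosh(a(z+\eta)).
$$

STEP 1. *The crossing.* Since $\alpha=e^{-(b-13)/3}$,

$$
bf_0\le b\,e^{-(b-13)/3}\cosh(0.11\sqrt{2b})\le1.41.
$$

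Indeed, the middle expression decreases in $b$ and is less than $1.41$ when $\alpha=0.05$. In particular, $f_0\le0.065$.

For $a\le0.09$ we have $f_1\le2e^{-0.072b}<0.42$, so $h<1$. At $a=0.11$ we have $f_1\ge e^{0.065b-0.007}>1$.

Consider a point with $a\in[0.09,0.11]$ and $h=1$. Put

$$
t=\tanh(az),\qquad t_1=\tanh(a(z+\eta)),\qquad \omega=\frac{f_0}{f_1t_1}.
$$

Here $f_1\ge0.935$ and $t_1\ge1-2e^{-38}$, so $\omega\le15.1/\eta\le0.07$. Differentiation gives $\partial_zh=af_1t_1(1+\omega t)$ and $\partial_ah=f_1t_1D$, where

$$
D=\eta+z+\omega zt-a(\omega+1/t_1).
$$

This quantity satisfies

$$
\eta+z-0.12\le D\le\eta+z+0.07|z|,\qquad 0.96\eta\le D\le1.034\eta. \tag{15}
$$

So every crossing of the level $1$ is upward, and there is exactly one, say $a(z)$. By the implicit function theorem it is continuously differentiable, and

$$
-\frac{a'(z)}{a(z)}=\frac{1+\omega t}{D}\in\Big[\frac{0.89}{\eta},\frac{1.12}{\eta}\Big]. \tag{16}
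$$

STEP 2. *An integral identity.* With $a=a(z)$,

$$
\frac{d}{dz}\,\frac{\Phi(z-a)+\Phi(z+a)}{2}=\phi(z)\big\{L_0(a,z)-a'e^{-a^2/2}\sinh(az)\big\}.
$$

Let $B(z)=|a'e^{-a^2/2}\sinh(az)|$. Since $a'<0$, integration gives

$$
I:=\int_{-T}^TL_0(a(z),z)\phi(z)\,dz\ge1-u(T-0.11)+\int_0^T\{B(-x)-B(x)\}\phi(x)\,dx. \tag{17}
$$

STEP 3. *Comparison of the two sides.* By (16),

$$
B(z)=\psi(a(z),|z|)\,\frac{1+\omega t}{D},\qquad \psi(a,x)=a\,e^{-a^2/2}\sinh(ax).
$$

Fix $x\in(0,T]$. We bound the contribution of each factor to $\log\{B(-x)/B(x)\}$.

- We have $\partial\log\psi/\partial\log a\ge2-a^2\ge1.98$. Also $\log\{a(-x)/a(x)\}\ge1.78x/\eta$ by (16). So $\psi$ contributes at least $3.52x/\eta$.
- At both $x$ and $-x$ we have $|\omega t|\le\min(1.67x/\eta,\,0.07)$. So $1+\omega t$ contributes at least $-(1+1/0.93)\,1.67x/\eta\ge-3.47x/\eta$.
- By (15), $D(x)-D(-x)\ge1.93x-0.12$. So $1/D$ contributes at least $1-D(-x)/D(x)\ge(1.86x-0.125)/\eta$.

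Adding these and using $e^y-1\ge y$, we obtain

$$
B(-x)-B(x)\ge B(x)\,(1.9x-0.13)/\eta.
$$

STEP 4. *Conclusion.* From (16), $B(x)\ge0.007x/\eta$ on $[0,T]$, and $B(x)\le0.014x/\eta$ on $[0,0.1]$. We split the last integral in (17) into three parts. The interval $[0,0.1]$ contributes at least $-4\times10^{-6}/\eta^2$. The interval $[0.1,1]$ contributes a nonnegative amount. The interval $[1,T]$ contributes at least

$$
\frac{0.007\times1.77}{\eta^2}\int_1^Tx^2\phi(x)\,dx\ge\frac{0.00495}{\eta^2},
$$

because the integral exceeds $0.4$. The total is at least $0.0049/\eta^2=4.9\times10^{-5}/b^2$.

Finally,

$$
b^2u(T-0.11)\le b^2e^{-b+0.11\sqrt{2b}}\le3\times10^{-7},\qquad b^2\pi_1=2b^2e^{-(2b+13)/3}\le6\times10^{-6}.
$$

In each case the middle expression decreases in $b$, so it suffices to evaluate it at $\alpha=0.05$. Therefore

$$
\pi_0I\ge(1-6\times10^{-6}/b^2)(1+4.8\times10^{-5}/b^2)>1.\qquad\square
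$$
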